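\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\caseI}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\caseII}[1]{\smallskip\textbf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Consecutive multiplicatively dependent triples]{An elementary approach to consecutive multiplicatively dependent triples of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett, Pink and Vukusic determined all integers $2<b<c$ for which the triples $(2,b,c)$, $(3,b+1,c+1)$ and $(4,b+2,c+2)$ are simultaneously multiplicatively dependent. In this paper, we give a short, self-contained proof of their theorem by means of congruences and Pell equations. It needs no linear forms in logarithms, no modular forms, no appeal to Mih\u{a}ilescu's theorem and no machine computation.
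\end{abstract}

\maketitle

\section{Introduction}

We call a tuple $(z_1,\ldots,z_n)$ of positive integers \textit{multiplicatively dependent} if
\[
	z_1^{k_1}\cdots z_n^{k_n}=1
\]
for some integers $k_1,\ldots,k_n$, not all zero. Vukusic and Ziegler \cite{VZ} studied the tuples that keep this property when $1$ is added to every entry; for a recent counting result on such triples, see Shparlinski and Sleiman \cite{SS}. For triples that stay dependent under two successive shifts, there is the following finiteness theorem.

\begin{thm}[{\cite[Theorem 5]{VZ}, in the form \cite[Theorem 1.2]{BPV}}]\label{thm:VZ}
For each integer $a\geq 3$, only finitely many pairs of integers $c>b>a$ make all of $(a,b,c)$, $(a+1,b+1,c+1)$ and $(a+2,b+2,c+2)$ multiplicatively dependent.
\end{thm}

This fails for $a=2$. One may take
\begin{equation}\label{eq:fam1}
	\{b,c\}=\{8,\ 2^x5^y-2\}, \qquad x,y\geq 0,
\end{equation}
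since the pairs $(2,8)$ and $(3,9)$ are dependent and the triple $(4,10,2^x5^y)$ involves only two primes. One may also take
\begin{equation}\label{eq:fam2}
	\{b,c\}=\{2^x-2,\ 2^{2x}-2^{x+1}\}, \qquad x\geq 3,
\end{equation}
since for $b<c$ we then have $c=2^xb$, $c+1=(b+1)^2$ and $b+2=2^x$. A further example is given by $(2,4,14)$, $(3,5,15)$, $(4,6,16)$. The main theorem of Bennett, Pink and Vukusic says that there are no others.

\begin{thm}[{cf.\ \cite[Theorem 1.3]{BPV}}]\label{thm:main}
Let $b,c>2$ be distinct integers. The triples $(2,b,c)$, $(3,b+1,c+1)$ and $(4,b+2,c+2)$ are all multiplicatively dependent if and only if $\{b,c\}$ has the form \eqref{eq:fam1} or \eqref{eq:fam2}, or $\{b,c\}=\{4,14\}$.
\end{thm}

Our references to \cite{BPV} follow the arXiv version. The statement there also allows the triple $(2,6,16)$, which can be dropped because $(3,7,17)$ is independent.

The proof in \cite{BPV}, which is the only earlier one we know, has two stages. The first shows that one of $b$, $c$, $b+2$, $c+2$ is a power of two. The second reduces what is left to the equations
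\begin{equation}\label{eq:BPV}
	2^y(2^x\pm1)^z\mp1=3^t(2^{x+1}\pm1)^w.
\end{equation}
These steps draw on Mih\u{a}ilescu's theorem \cite{Mihailescu} and on results of Bennett \cite{Bennett}, Bennett and Skinner \cite{BS} and others, some of which rest on the modularity of elliptic curves. The equations \eqref{eq:BPV} are then solved with the bounds of Laurent \cite{Laurent} and Matveev \cite{Matveev} for linear forms in logarithms, followed by lattice reduction and a computer search.

We will prove Theorem~\ref{thm:main} without any of these tools. The main observation concerns the second stage: a Jacobi symbol shows that $c+1$ or $(b+1)(c+1)$ is a square. After this, only the parities of the exponents matter. Indeed, they lead to two solutions of one Pell equation, and a classical argument of St\o rmer shows that both are the least solution. The same argument also replaces the deep results in the first stage.

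We keep the two stages and the parametrization of \cite[Section 4]{BPV}. Our first stage takes more from that source: the use of primitive divisors, the use of the equation $x^2+1=2y^n$, and most of the congruences in Case~3 of Lemma~\ref{lem:two}. What is new is the second stage, the treatment of odd $b$ or $c$, and the way in which Case~3 is concluded. We do not consider the separate result \cite[Theorem 1.7]{BPV} on $2$-multiplicatively dependent triples.

Section~\ref{sec:prelim} contains four classical lemmata, and Theorem~\ref{thm:main} is deduced from them in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

The results of this section are known, and so are the ideas of their proofs. We prove the cases we need, so that the whole argument can be checked here. Throughout the paper, $\eps\in\{1,-1\}$.

We take for granted unique factorization in $\Z[i]$, quadratic reciprocity with its supplements, and the following formula for the $\ell$-adic valuation (see e.g.\ \cite[Lemma 2.1.22 and Corollary 2.1.23]{Cohen}): if $s\geq2$, the prime $\ell$ divides $s+\eps$, and $k\geq1$ is odd, then
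\begin{equation}\label{eq:lte}
	v_\ell(s^k+\eps)=v_\ell(s+\eps)+v_\ell(k).
\end{equation}

\subsection{Neighbours of perfect powers}

\begin{lem}\label{lem:easy}
\begin{enumerate}[(i)]
\item If $s^k=2^x+\eps$ with $s,k\geq2$ and $x\geq1$, then $s^k=9=2^3+1$.
\item If $k\geq1$ and $3^k+\eps$ is a square, then $k=1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Here $s$ is odd. If $k$ were odd, then $(s^k-\eps)/(s-\eps)$ would be an odd divisor of $2^x$ larger than $1$. So $s^k=t^2$ for some $t\geq3$, and reduction modulo $4$ gives $\eps=1$. Then $t-1$ and $t+1$ are powers of two, whence $t=3$.

(ii) If $3^k+\eps=t^2$ with $t>0$, then reduction modulo $3$ gives $\eps=1$. Then $t-1$ and $t+1$ are powers of three, whence $t=2$.
\end{proof}

The next lemma is a weak form of the primitive divisor theorem of Bang and Zsigmondy \cite{Zsigmondy}.

\begin{lem}\label{lem:Bang}
Let $3\leq m<n$ be powers of the same integer. If $m+\eps$ and $n+\eps$ have the same prime factors, then $\eps=-1$, $n=m^2$, and $m+1$ is a power of two.
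\end{lem}
\begin{proof}
Write $\{m,n\}=\{s^i,s^j\}$ with $s\geq2$, $\gcd(i,j)=1$ and $i$ odd. Modulo a prime dividing both $s^i+\eps$ and $s^j+\eps$, we have $s\equiv\pm1$ by B\'ezout's identity, and so $s\equiv s^i\equiv-\eps$. Thus every prime factor of these two numbers divides $s+\eps$.

If $k\in\{i,j\}$ is odd, then \eqref{eq:lte} gives
\[
	k\geq\frac{s^k+\eps}{s+\eps}\geq\frac{s^k+1}{s+1}\geq\frac{2^k+1}{3},
\]
so $k=1$ or $(s,k,\eps)=(2,3,1)$. Since $\{m,n\}\neq\{2,8\}$, the exponent $j$ must be even.

Put $N=s^j+1$ if $\eps=1$, and $N=s^{j/2}+1$ if $\eps=-1$. Then $N\mid s^j+\eps$ and $N\equiv2\pmod{s+\eps}$, so $N$ is a power of two. By Lemma~\ref{lem:easy}(i), the exponent of $s$ in $N$ is $1$. Hence $\eps=-1$, $j=2$, $i=1$ and $N=m+1$.
\end{proof}

\subsection{Two Diophantine equations}

Our main tool is a consequence of St\o rmer's theorem on the Pell equation \cite{Stormer1897} and its extension by Walker \cite{Walker}; see also \cite{YLT}.

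\begin{lem}\label{lem:Pell}
Let $m,n\geq2$ be integers with the same prime factors, and suppose that $3\nmid mn$. If both $mn$ and $(m+\eps)(n+\eps)$ are squares, then $m=n$.
\end{lem}
\begin{proof}
Put $D=\gcd(m,n)\geq2$ and $E=\gcd(m+\eps,n+\eps)$. Then $m/D$ and $n/D$ are coprime and their product is a square, so both are squares. The same holds for $(m+\eps)/E$ and $(n+\eps)/E$. Thus each of $m$ and $n$ has the form $DU^2$, where $(U,V)$ is a solution in positive integers of
\begin{equation}\label{eq:Pell}
	EV^2-DU^2=\eps
\end{equation}
and every prime factor of $U$ divides $D$. It suffices to show that such a solution is the least positive one.

Since $m(m+\eps)$ is not a square, neither is $DE$, and we may identify an integer solution $(u,v)$ of \eqref{eq:Pell} with the number $v\sqrt E+u\sqrt D$. We call the solution positive if $u,v>0$. Let $\theta$ be the least positive solution, and let $\eta=V\sqrt E+U\sqrt D$. We have $\theta^{\pm2}=X\pm Y\sqrt{DE}$ with positive integers $X,Y$ and $X^2-DEY^2=1$, so multiplication by $\theta^{\pm2}$ preserves solutions. Hence $\theta^k$ is a positive solution for all odd $k\geq1$. If $E=\eps=1$, this holds for all $k\geq1$.

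We first check that $\eta$ is one of these powers. Choose $h\geq0$ such that the solution $\xi=\eta\theta^{-2h}=v\sqrt E+u\sqrt D$ satisfies $\theta^{-1}<\xi\leq\theta$. By \eqref{eq:Pell},
\[
	|v|\sqrt E+|u|\sqrt D=\max\{\xi,\xi^{-1}\}.
\]
If $uv\neq0$, the minimality of $\theta$ gives $\xi=\theta$. Otherwise $u=0$, because $D\geq2$, and then $E=\eps=\xi=1$. So $\eta=\theta^k$ with $k\geq1$, where $k$ is odd unless $E=\eps=1$.

Suppose that $k$ has a prime factor $\ell$, and now write $\theta^{k/\ell}=v\sqrt E+u\sqrt D$. This is a positive solution. If $\ell=2$, then $E=\eps=1$ and $U=2uv$, which is impossible because $v>1$ is coprime to $D$. If $\ell$ is odd, then $U=uW$ with
\[
	W=\sum_{j=0}^{(\ell-1)/2}\binom{\ell}{2j+1}(Ev^2)^{(\ell-1)/2-j}(Du^2)^j>\ell.
\]
Every prime factor of $W$ divides $D$, and $W\equiv\pm\ell\pmod D$. Therefore $W$ is a power of $\ell$ and $\ell\mid D$; in particular $\ell\geq5$. But then $\ell^2$ divides all terms of the sum except the first, so $W=\ell$, a contradiction. Hence $k=1$.
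\end{proof}

\begin{lem}[{St\o rmer \cite[p.\ 168]{Stormer1899}}]\label{lem:Stormer}
If $x^2+1=2y^n$ in positive integers with $y\geq2$ and $n$ odd, then $n=1$.
\end{lem}
\begin{proof}
Note that $x$ and $y$ are odd and $3\nmid y$. The Gaussian integer $(x+i)/(1+i)$ has norm $y^n$. It is coprime to its conjugate, since a common divisor divides both $2i$ and $y^n$. As every unit is an $n$-th power, we obtain
\[
	x+i=(1+i)(u+vi)^n, \qquad u^2+v^2=y,
\]
with $u,v\in\Z$. The imaginary part of $(1+i)(u+vi)^n$ is a binary form in $u,v$ with integer coefficients. It vanishes at $(1,1)$ if $n\equiv3\pmod4$, and at $(1,-1)$ if $n\equiv1\pmod4$. Hence $u-v$ or $u+v$ divides $1$, and so $2y-1=(u+v)^2+(u-v)^2-1$ is a square. Now Lemma~\ref{lem:Pell}, applied to $2y$ and $2y^n$ with sign $-1$, gives $n=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We saw in the introduction that the listed pairs have the required property. For the converse, assume that the three triples are multiplicatively dependent. We do not order $b$ and $c$, so their roles may be interchanged.

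\subsection{Notation and divisibility by three}

Put $B=b+1$ and $C=c+1$, so that $B,C\geq4$. A nontrivial relation between $2$, $b$ and $c$ gives a nontrivial relation between the odd parts of $b$ and $c$, which are therefore powers of one integer, possibly with exponent zero. Treating the other two triples in the same way, we get
\begin{equation}\label{eq:param}
\begin{aligned}
	B-1&=2^{*}p^{\alpha}, &\qquad B&=3^{*}r^{*}, &\qquad B+1&=2^{*}q^{\beta},\\
	C-1&=2^{*}p^{\gamma}, & C&=3^{*}r^{*}, & C+1&=2^{*}q^{\delta}.
\end{aligned}
\end{equation}
Here $p,q,r\geq2$, the numbers $p$ and $q$ are odd (not necessarily prime), and $3\nmid r$. All exponents are nonnegative integers, and the stars stand for exponents that need no name.

If $B=9$ or $C=9$, then $q=5$ and we are in the family \eqref{eq:fam1}. Setting aside the family \eqref{eq:fam2} as well, we assume from now on that
\begin{equation}\label{eq:standing}
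	9\notin\{B,C\} \qquad\text{and}\qquad \{B,C\}\neq\{2^x-1,\ (2^x-1)^2\}\ \text{ for all }x.
\end{equation}
We have to show that $\{B,C\}=\{5,15\}$.

\begin{lem}\label{lem:three}
If neither $B+\eps$ nor $C+\eps$ is a power of two, then neither is divisible by $3$.
\end{lem}
\begin{proof}
By \eqref{eq:param}, the two numbers have the same odd prime factors. If $3$ is among them, then $3\nmid BC$, so $B$ and $C$ are powers of $r$ and have the same parity. Thus $B+\eps$ and $C+\eps$ have the same prime factors, and Lemma~\ref{lem:Bang} contradicts \eqref{eq:standing}.
\end{proof}

\subsection{Finding a power of two}

\begin{lem}\label{lem:two}
One of the four numbers $B\pm1$, $C\pm1$ is a power of two.
\end{lem}
\begin{proof}
Suppose not, so that $\alpha,\beta,\gamma,\delta\geq1$. By Lemma~\ref{lem:three}, used with both signs,
\begin{equation}\label{eq:mod3}
	3\nmid pq, \qquad B\equiv C\equiv0\pmod3.
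\end{equation}
Up to interchanging $B$ and $C$, there are three cases.

\caseI{Case 1:} $B$ and $C$ are both even, or both odd and congruent modulo $4$.

If both are even, then $B=p^\alpha+1$ and $C=p^\gamma+1$ have the same prime factors, namely those of $3r$. If both are $3$ modulo $4$, then $(B+1)/2=p^\alpha+1$ and $(C+1)/2=p^\gamma+1$ have the same prime factors, namely those of $2q$. Either situation contradicts Lemma~\ref{lem:Bang}.

If both are $1$ modulo $4$, then $(B-1)/2=q^\beta-1$ and $(C-1)/2=q^\delta-1$ have the same prime factors, namely those of $2p$. By Lemma~\ref{lem:Bang}, one of $q^\beta$, $q^\delta$ is a square. However, both are $-1$ modulo $3$ by \eqref{eq:mod3}.

\caseI{Case 2:} $B$ is odd and $C$ is even.

Then $r$ is even, so $B=3^k$ with $k\geq2$. Moreover, $C-1=p^\gamma$ and $C+1=q^\delta$, whence
\begin{equation}\label{eq:diff2}
	q^\delta-p^\gamma=2, \qquad p\equiv-1\pmod3.
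\end{equation}

If $k$ is even, then $3^k+1=2q^\beta$. Reduction modulo $3$ shows that $\beta$ is odd, so $\beta=1$ by Lemma~\ref{lem:Stormer}. Then $q=(B+1)/2\equiv1\pmod p$, and \eqref{eq:diff2} fails modulo $p$.

If $k$ is odd, then $3^k-1=2p^\alpha$ and $3^k+1=4q^\beta$. Reduction modulo $3$ shows that $\alpha$ is even, and $\beta$ is odd by Lemma~\ref{lem:easy}(ii). Since $p^\alpha+1=2q^\beta$, Lemma~\ref{lem:Stormer} again gives $\beta=1$. As $\alpha$ is even, $q-1=(p^\alpha-1)/2$ is a multiple of $p-1$. Now \eqref{eq:diff2} yields $p-1\mid2$, although $p\geq5$.

\caseI{Case 3:} $B\equiv3$ and $C\equiv1\pmod4$.

Then $B-1=2p^\alpha$ and $C+1=2q^\delta$, so there are $m,n\geq1$ with
\begin{equation}\label{eq:system}
	\frac{B+1}{2}=p^\alpha+1=2^mq^\beta, \qquad \frac{C+1}{2}=2^np^\gamma+1=q^\delta.
\end{equation}
By \eqref{eq:mod3}, both of these numbers are $-1$ modulo $3$. Hence $q\equiv-1\pmod3$, and
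\begin{equation}\label{eq:parities}
	\delta\text{ and }m+\beta\text{ are odd}, \qquad p^\alpha\equiv2^np^\gamma\equiv1\pmod3.
\end{equation}

\caseII{Case 3.1:} $m=1$.
Since $p^\alpha=2q^\beta-1\equiv1\pmod{q-1}$, the number $q-1$ is coprime to $p$. It divides $q^\delta-1=2^np^\gamma$, and the quotient is odd because $\delta$ is odd. Therefore $q-1=2^n$. Modulo $q$, the equations \eqref{eq:system} now give $p^\alpha\equiv-1$ and $p^\gamma\equiv1$, so $\gamma$ is even. Thus $(q-1)(q^\delta-1)=2^{2n}p^\gamma$ is a square. Lemma~\ref{lem:Pell}, applied to $q$ and $q^\delta$ with sign $-1$, gives $\delta=1$. But then $\gamma=0$, a contradiction.

\caseII{Case 3.2:} $m\geq2$.
Then $p^\alpha\equiv-1\pmod4$, so $\alpha$ is odd. By \eqref{eq:parities}, $p\equiv1\pmod3$ and $n$ is even. Hence $B\equiv7$ and $C\equiv1\pmod8$. As $B=3^*r^*$, the first congruence shows that $3$ and $r$ form a basis of $(\Z/8\Z)^\times\cong(\Z/2\Z)^2$. The second then shows that both exponents in $C=3^*r^*$ are even. So $C$ is a square, and Lemma~\ref{lem:Stormer}, applied to $C+1=2q^\delta$, gives $\delta=1$.

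Modulo $p$, the equations \eqref{eq:system} now give $q\equiv1$ and $2^m\equiv1$, so $2^m\geq p+1$. On the other hand, $(p^\alpha+1)/(p+1)$ is odd, so $2^m\mid p+1$. Therefore $p+1=2^m$. Since $p\equiv1\pmod3$, the exponent $m$ is odd, and so $\beta$ is even. Thus $(p+1)(p^\alpha+1)=2^{2m}q^\beta$ is a square. Lemma~\ref{lem:Pell}, applied to $p$ and $p^\alpha$ with sign $+1$, gives $\alpha=1$. But then $\beta=0$, a contradiction.
\end{proof}

\subsection{Completing the proof}

By Lemma~\ref{lem:two}, we may assume that
\[
	B=2^{x+1}+\eps, \qquad B+\eps=2P, \qquad P=2^x+\eps,
\]
where $x\geq1$ and $P\geq3$ because $B\geq4$. By Lemma~\ref{lem:easy}(i) and \eqref{eq:standing}, $B$ is not a perfect power. In particular, it is not a power of $3$, so $r\mid B$.

\caseI{Case a:} $C+\eps$ is a power of two.

Then $\{B,C\}=\{2^m+1,\ 2^n-1\}$ for some $m,n\geq2$, and $r\mid C$ by the same argument as for $B$. Let $d=\gcd(m,n)$. The divisor $2^d-1$ of $2^n-1$ is coprime to $2^m+1$, and hence to $r$. So it is a power of $3$, and $d\leq2$ by Lemma~\ref{lem:easy}(i). Since $r$ divides $\gcd(4^m-1,4^n-1)=4^d-1$, we get $r=5$. It follows that $2\mid m$ and $4\mid n$. Therefore $2^m+1$ and the divisor $2^{n/2}+1$ of $2^n-1$ are coprime to $3$, and so are powers of $5$. By Lemma~\ref{lem:easy}(i), both equal $5$. This gives $\{B,C\}=\{5,15\}$, as required.

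\caseI{Case b:} $C+\eps$ is not a power of two.

We show that this case does not occur. Lemma~\ref{lem:three} gives $3\nmid P$, so $3\mid B$. As $B\neq9$, we have $B\geq15$ and $x\geq3$. Since $3r\mid B$, every prime factor of $C$ divides $B$; in particular, $C$ is odd. By Lemma~\ref{lem:easy}(i), $P$ is not a perfect power, so \eqref{eq:param} yields
\begin{equation}\label{eq:C}
	C+\eps=2^yP^z, \qquad y,z\geq1.
\end{equation}

We have $P\equiv\eps\pmod8$, $P\equiv-\eps\pmod3$ and $B\equiv C\equiv-\eps\pmod P$. For the Jacobi symbol, this gives
\[
	\left(\frac{3}{P}\right)=\eps\left(\frac{P}{3}\right)=-1,
	\qquad
	\left(\frac{B}{P}\right)=\left(\frac{C}{P}\right)=\left(\frac{-\eps}{P}\right)=1.
\]
The numbers $3$ and $r$ are coprime to $P$, and modulo rational squares they generate a group of order at most $4$. The Jacobi symbol is a nontrivial character of this group, so its kernel has at most two elements. The kernel contains the classes of $1$, $B$ and $C$, and $B$ is not a square. We conclude that
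\begin{equation}\label{eq:key}
	C\ \text{ or }\ BC\ \text{ is a square.}
\end{equation}

\caseII{Case b.1:} $\eps=1$.
Here $B\equiv1\pmod8$, so \eqref{eq:key} gives $C\equiv1\pmod8$, and $y=1$ in \eqref{eq:C}. Let $\ell$ be a prime factor of $C$, and hence of $B$. From $2P\equiv2P^z\equiv1\pmod\ell$ we get $2^{z-1}\equiv1\pmod\ell$. Since $2^{x+1}\equiv-1\pmod\ell$, the order of $2$ modulo $\ell$ is even. So $z$ is odd.

If $C=2P^z-1$ is a square, we apply Lemma~\ref{lem:Stormer}. If $BC$ is a square, we apply Lemma~\ref{lem:Pell} to $2P$ and $2P^z$ with sign $-1$. Either way $z=1$, which contradicts $B\neq C$.

\caseII{Case b.2:} $\eps=-1$ and $BC$ is a square.
Then $C\equiv B\equiv7\pmod8$, so $2^yP^z\equiv6\pmod8$. Hence $y=1$ and $z$ is odd. Lemma~\ref{lem:Pell}, applied to $2P$ and $2P^z$ with sign $+1$, again gives $B=C$.

\caseII{Case b.3:} $\eps=-1$ and $C=X^2$ for some $X\geq2$.
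Since $P=2^x-1\equiv1\pmod3$, the exponent $x$ is odd. The exponent $y$ is odd too, as otherwise \eqref{eq:C} would give $X^2\equiv2\pmod3$.

If $z$ is odd, then Lemma~\ref{lem:Pell} applies, with sign $+1$, to
\[
	B^2-1=2^{x+2}P \qquad\text{and}\qquad X^2-1=2^yP^z.
\]
It gives $C=B^2$, contrary to \eqref{eq:standing}.

If $z$ is even, then $X^2-1=2Y^2$ for some integer $Y$. So $-2$ is a square modulo each prime factor of $C$, and all these primes are $1$ or $3$ modulo $8$. If $r$ divided $C$, the same would hold for the prime factors of $B$, which is impossible because $B\equiv7\pmod8$. Hence $X$ is a power of $3$. The product of the coprime integers $(X-1)/2$ and $(X+1)/2$ is twice a square, so one of them is twice a square. In other words, $X-1$ or $X+1$ is a square. By Lemma~\ref{lem:easy}(ii), we get $X=3$ and $C=9$, contrary to \eqref{eq:standing}.

\medskip
Thus only Case a occurs, and Theorem~\ref{thm:main} is proved. \qed

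\begin{rem}
The equations \eqref{eq:BPV} can now be solved as a consequence of the theorem. Take an integer solution with $x\geq3$, $y\geq1$ and $z,w\geq0$. Put $B=2^{x+1}\pm1$, and let $C$ be the common value of the two sides. Unless $C\in\{1,3,B\}$, Theorem~\ref{thm:main} applies to $b=B-1$ and $c=C-1$, and gives $C\in\{5,9,B^2\}$. The solutions listed in \cite[Propositions 3.1 and 3.2]{BPV} can be read off from these six values.
\end{rem}

\end{document}
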